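# Local Limit Theorems with Arbitrary Exponent for Random Walks on Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

For many symmetric, finitely supported random walks on groups, the return probability is asymptotic to $C\rho^n n^{-\alpha}$. The exponents $\alpha$ found so far are rational. We prove that every real number $\alpha\ge 3/2$ is the exponent of such a walk on a finitely generated non-amenable group. We also exhibit one finitely presented group on which, by varying a single weight, the return probability has order $\rho^n n^{-\alpha}$ for any prescribed $\alpha>7/2$. The constructions correspond to the three regimes of the length-type phase transition on the generalized countable Markov shift of a free product.

**Keywords:** local limit theorem, random walk, spectral radius, free product, conformal measure, phase transition, countable Markov shift.

## Introduction

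The local limit problem asks for the asymptotics of the probability $\mu^n(e)$ that a random walk on a group is back at its starting point after $n$ steps. Here $\mu$ is always symmetric and finitely supported, and its support generates the group and contains the identity $e$. We write $\rho_\mu=\lim\mu^n(e)^{1/n}$ for the spectral radius. In many cases the answer has the form
$$\mu^n(e)\sim C\rho_\mu^n\,n^{-\alpha},$$
and we call $\alpha$ the *exponent* of the walk. Two kinds of behavior are known.

**(a)** The group may determine the exponent. It is $D/2$ on groups of polynomial growth of degree $D$ [1], and $3/2$ on non-abelian free groups [14] and on non-elementary hyperbolic groups [10]. P. Gerl [9] conjectured that it is always an invariant of the group.

**(b)** D. Cartwright [4] disproved this conjecture: both $3/2$ and $d/2$ occur on $\mathbb Z^d*\mathbb Z^d$ when $d\ge5$. E. Candellero and L. Gilch [3] studied these transitions on general free products. M. Dussaule, M. Peigné and S. Tapie obtained the exponents $d/2$ on relatively hyperbolic groups [6], and found the exponent $5/3$ at the transition point on $\mathbb Z^3*\mathbb Z^5$ [7].

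This leaves the problem of deciding which real numbers are exponents. We know of no irrational one in the literature. Finite support and discreteness are essential to the problem, since continuously varying exponents occur for heavy-tailed walks on $\mathbb Z$ and for diffusions on certain Lie groups [18]. The irrational spectral exponents of Ł. Grabowski [11] belong to group ring elements that are not Markov operators. As for restrictions, recurrent walks have exponent $0$, $1/2$ or $1$, and a folklore conjecture predicts $\alpha\ge3/2$ for transient ones (see [17]). We show that the whole predicted range occurs.

Our constructions have a parallel in T. Raszeja's thesis [16], based on joint work with R. Bissacot, R. Exel and R. Frausino. The Exel–Laca space $X_A=\Sigma_A\sqcup Y_A$ [8] adds finite words to a countable Markov shift $\Sigma_A$. A conformal probability on a family of finite words exists exactly when an explicit series converges. At the threshold of convergence the mass moves to the infinite words, which is the *length-type phase transition*. We describe the regimes of a free product in these terms, through its normal forms.

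Our contributions, one in each regime, are the following.

- When the conformal measure lives on infinite words, a suitably distorted central extension produces every exponent $\alpha>2$.
- At the transition point, an exponent $\gamma\in(2,3)$ is transformed into $\gamma/(\gamma-1)$. This fills the interval $(3/2,2)$.
- When the conformal measure lives on finite words, its tail determines an exponent that varies continuously on a fixed finitely presented group.

Sections 1 and 2 contain the background and the phase transition. Sections 3 and 4 prove the first theorem, with one probabilistic construction postponed to the Appendix.

**Theorem A.** *For every real $\alpha\ge3/2$ there are a finitely generated non-amenable group and a symmetric, finitely supported, generating probability $\mu$ on it such that*
$$\mu^n(e)\sim C\rho_\mu^n\,n^{-\alpha}$$
*for some $C>0$. For $\alpha>2$, $\mu$ can be taken to be a lazy simple random walk.*

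Section 5 proves the second theorem. The symbol $\asymp$ means that the ratio is bounded above and below by positive constants.

**Theorem B.** *Let $e_1,\dots,e_7$ be a basis of $\mathbb Z^7$, and let*
$$\Gamma=\langle\,\mathbb Z^7,\ t\mid te_1t^{-1}=e_1^2e_2,\ \ te_2t^{-1}=e_1e_2\,\rangle .$$
*For every real $\alpha>7/2$ there is a symmetric probability $\mu$ with support $\{e,e_1^{\pm1},\dots,e_7^{\pm1},t^{\pm1}\}$ such that $\mu^n(e)\asymp\rho_\mu^n\,n^{-\alpha}$.*

## 1. Random Walks and Spectral Measures

In this section we restate local limit theorems in terms of spectral measures. The letters $c$ and $C$ denote positive finite constants that may change from one occurrence to the next.

**Definition 1.1 (Weights).** A *weight* on a group $\Gamma$ is a symmetric, finitely supported function $P:\Gamma\to[0,\infty)$ whose support generates $\Gamma$. It acts on $\ell^2(\Gamma)$ by right convolution. Its *spectral measure* $\nu_P$ is the probability on $\mathbb R$ with moments $P^n(e)$. Its *lazy walk* is
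$$\mu_P=\frac{P+\kappa\delta_e}{2\kappa},\qquad \kappa=\sum_gP(g).$$

Since the moments are non-negative, $\max\operatorname{supp}\nu_P=\|P\|\le\kappa$.

**Lemma 1.2.** *Suppose $\operatorname{supp}\nu_P\subset(-\infty,\rho]$. Let $\alpha>0$, and let $k>\alpha$ be an integer. The following are equivalent:*

1. *$\nu_P([\rho-x,\rho])\sim Cx^\alpha$ as $x\downarrow0$;*
2. *$\int(\rho+x-\lambda)^{-k}\,d\nu_P(\lambda)\sim Cx^{\alpha-k}$ as $x\downarrow0$;*
3. *$\mu_P^n(e)\sim C\left(\frac{\rho+\kappa}{2\kappa}\right)^nn^{-\alpha}$.*

*Proof.* Put $L(t)=\int e^{-t(\rho-\lambda)}d\nu_P(\lambda)$. By Karamata's Tauberian theorem [2, §1.7], (1) is equivalent to $L(t)\sim Ct^{-\alpha}$. The same theorem, in the variable $\log\frac{\rho+\kappa}{\lambda+\kappa}$, gives the equivalence with (3). The integral in (2) is a constant multiple of $\int_0^\infty t^{k-1}e^{-xt}L(t)\,dt$. As $L$ is monotone, Karamata's theorem and the monotone density argument give the remaining equivalence. ∎

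In this situation $\rho=\|P\|$, and we say that *$P$ has exponent $\alpha$*.

## 2. Length-type Phase Transition on Free Products

All our examples are extensions of free products, and we treat them together.

> **Standing hypothesis:** $K$ is a weight on a group $B$, and $H$ is a central subgroup with $\bar B=B/H$ infinite. We fix $T\in\operatorname{Aut}(H)$, an integer $m\ge1$ and $\varepsilon>0$, and we set
> $$\Gamma=\langle B,t_1,\dots,t_m\mid t_jht_j^{-1}=T(h),\ h\in H\rangle,\qquad P=K+\varepsilon\sum_{j=1}^m(\delta_{t_j}+\delta_{t_j^{-1}}).$$

Thus $\Gamma/H=\bar B*F_m$, where $F_m$ is the free group on the $t_j$.

### 2.1 Green functions and excursions

For a character $\theta$ of $H$, put $\tau_\theta(f)=\sum_{h\in H}f(h)\theta(h)$ and
$$G_\theta(\omega)=\sum_{n\ge0}\tau_\theta(K^n)\,\omega^{-n-1},\qquad g_\theta(z)=\sum_{n\ge0}\tau_\theta(P^n)\,z^{-n-1}.$$
We write $T\theta$ for $\theta\circ T$. The trivial character is denoted by $0$ and is usually omitted as an index.

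A character extended by zero is positive definite, so $G_\theta$ and $g_\theta$ are Cauchy transforms of probability measures. The first measure is supported in $[-r,r]$, where $r$ is the norm of the image of $K$ on $\ell^2(\bar B)$. We call the second one $\nu_\theta$. Integration against Haar measure gives
$$\nu_P=\int\nu_\theta\,d\theta. \tag{2.1}$$

A path is a sequence of steps in $\operatorname{supp}P$, and its weight is the product of their $P$-values. An *excursion* is a path from $e$ that leaves $B$ at its first step and first returns to $B$ at its last step. Each $t_j$-edge disconnects the Cayley graph of $\bar B*F_m$, so an excursion ends in $H$. Define
$$\sigma_\pm(\theta)=\sum_\gamma z^{1-|\gamma|}\operatorname{weight}(\gamma)\,\theta(\text{endpoint of }\gamma),$$
the sum being over the excursions with first step $t_1^{\pm1}$.

The next two lemmas are twisted forms of the classical equations for free products; see [19, §9].

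**Lemma 2.1.** *If $z>0$ and $g(z)<\infty$, then the functions $\sigma_\pm$ are real and continuous, $|\sigma_\pm(\theta)|\le\sigma_\pm(0)$, and*
$$g_\theta(z)=G_\theta\big(z-m\sigma_+(\theta)-m\sigma_-(\theta)\big),\qquad
\sigma_\pm(\theta)=\frac{\varepsilon^2}{1/g_{T^{\pm1}\theta}(z)+\sigma_\mp(T^{\pm1}\theta)}. \tag{2.2}$$

*Proof.* All the series involved converge absolutely, by comparison with $g(z)$. Path reversal shows that they are real.

A path ending in $H$ is a sequence of $K$-steps, with an arbitrary string of excursions inserted in each gap and at both ends. Since $H$ is central in $B$, summing over these strings gives the first identity.

Next, $z-1/g_\theta(z)$ is the sum, with the same summand as in $\sigma_\pm$, over all paths of first return to $H$. An excursion beginning with $t_1$ has the form $t_1\gamma t_1^{-1}$, where $\gamma$ is a string of such first returns, none of which begins with $t_1^{-1}$. Conjugation by $t_1$ applies $T$ to the endpoint of $\gamma$. This gives the identity for $\sigma_+$, and the one for $\sigma_-$ is symmetric. ∎

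For $\omega>r$ we set
$$y_\theta(\omega)=\frac1{G_\theta(\omega)},\qquad S(y)=\frac{\sqrt{y^2+4\varepsilon^2}-y}{2},\qquad Z_\theta(\omega)=\omega+2mS(y_\theta(\omega)).$$
Note that $S(y)$ is the positive root of $S(y+S)=\varepsilon^2$. The Cauchy–Schwarz inequality gives $y_\theta'\ge1$ and $y_\theta''\le0$. Since $S'<0<S''$, we have $Z_\theta''>0$.

Let $\rho_\theta=\inf Z_\theta$. After extending $Z_\theta$ to $r$ by continuity, the infimum is attained at a unique point $\omega_\theta\ge r$. We write $\rho=\rho_0$.

**Lemma 2.2.** *If $T=\mathrm{id}$ or $\theta=0$, then $\operatorname{supp}\nu_\theta\subset(-\infty,\rho_\theta]$ and*
$$g_\theta(Z_\theta(\omega))=G_\theta(\omega)\qquad\text{for }\omega>\omega_\theta .$$

*Proof.* Here $\sigma_+=\sigma_-$ by symmetry. For large $z$, (2.2) shows that both equal $S(1/g_\theta(z))$, so the identity holds for large $\omega$. The function $G_\theta\circ Z_\theta^{-1}$ is real analytic on $(\rho_\theta,\infty)$. The Cauchy transform of a positive measure cannot be continued analytically through the maximum of its support. Both assertions follow. ∎

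### 2.2 Conformal measures on finite words

Consider the alphabet $(\bar B\setminus\{e\})\sqcup(F_m\setminus\{e\})$, with $A(x,x')=1$ exactly when $x$ and $x'$ lie in different factors. The matrix $A$ has two distinct columns, each repeated infinitely often. Hence $X_A$ has two families of finite words. One of them, which we call $Y$, consists of the empty word and the admissible words ending with a letter of $F_m$. These are the normal forms of the cosets of $\bar B$.

Fix $\omega\ge r$ with $G'(\omega)$ finite. Let $G(x\,|\,\omega)$ be the Green function of the image of $K$ on $\bar B$, and put
$$q=\frac{S(y(\omega))^2}{\varepsilon^2},\qquad
\Phi(x)=\begin{cases}G(x\,|\,\omega)^2/G(\omega)^2,&x\in\bar B,\\ q^{|x|},&x\in F_m.\end{cases}$$
By the resolvent identity,
$$\chi:=\sum_{x\in\bar B\setminus\{e\}}\Phi(x)=y'(\omega)-1>0 .$$
As in [16, Chapter 5], a measure on $Y$ is conformal for the potential $w\mapsto-\log\Phi(w_0)$ exactly when each word $w$ has $\prod_i\Phi(w_i)$ times the mass of the empty word.

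**Proposition 2.3.** *The following are equivalent:*

1. *there is a conformal probability living on $Y$;*
2. *$q(2m-1+2m\chi)<1$;*
3. *$Z'(\omega)>0$.*

*Proof.* Let $\chi_F=\sum_{n\ge1}2m(2m-1)^{n-1}q^n$ be the sum of $\Phi$ over $F_m\setminus\{e\}$. Then
$$\sum_{w\in Y}\prod_i\Phi(w_i)=(1+\chi_F)\sum_{n\ge0}(\chi\chi_F)^n ,$$
which is finite exactly when (2) holds. Moreover $S'=-q/(1+q)$, so
$$(1+q)Z'(\omega)=1-q(2m-1+2m\chi).\qquad∎$$

We apply this at the minimum point $\omega_0$ of $Z$, where $G'$ is finite in all our examples. There are three regimes.

- **Infinite words:** $\omega_0>r$. Then $\chi\chi_F=1$, and the weights $\Phi$ define a conformal Markov measure on $\Sigma_A$.
- **Critical point:** $\omega_0=r$ and $Z'(r)=0$.
- **Finite words:** $\omega_0=r$ and $Z'(r)>0$. There is a conformal probability on $Y$.

**Remark 2.4.** As a statement about Green functions, this trichotomy is known [4, 19]. In [5, 6, 7] the three cases are called spectrally non-degenerate, degenerate and divergent, and convergent.

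## 3. Infinite Words: Exponents Larger than 2

In this regime the free product has exponent $3/2$. We first compute the effect of a central extension, and then construct the extension we need.

**Proposition 3.1.** *Suppose that $H=\mathbb Z$, $T=\mathrm{id}$ and $\omega_0>r$. Put*
$$\psi(\theta)=G(\omega_0)-G_\theta(\omega_0),\qquad\theta\in[-\pi,\pi].$$
*Assume that $\psi(\theta)>0$ for $\theta\ne0$, and that $\psi(\theta)\sim C|\theta|^s$ as $\theta\to0$, with $s>0$. Then $P$ has exponent $3/2+1/s$.*

*Proof.* As $\theta\to0$, dominated convergence gives $G_\theta\to G$ and $Z_\theta\to Z$ uniformly on a complex disc around $\omega_0$. Since $Z'(\omega_0)=0<Z''(\omega_0)$, we have $\omega_\theta\to\omega_0$.

**Step 1: the edge of the spectrum.** The series $\Delta=G-G_\theta$ has non-negative coefficients. By Cauchy–Schwarz,
$$\Delta'(\omega_0)^2\le\Delta(\omega_0)\Delta''(\omega_0)=o(\psi(\theta)).$$
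Hence $Z_\theta'(\omega_0)^2=o(\psi(\theta))$, and uniform convexity gives $Z_\theta(\omega_0)-\rho_\theta=o(\psi(\theta))$. The function $x\mapsto S(1/x)$ has positive derivative, so $\rho-Z_\theta(\omega_0)\sim C\psi(\theta)$. Therefore
$$\rho-\rho_\theta\sim C|\theta|^s. \tag{3.1}$$
For $\theta$ outside a neighborhood of $0$, the same monotonicity shows that $\rho_\theta\le Z_\theta(\omega_0)$ stays below $\rho$ by a fixed amount.

**Step 2: the singularity at the edge.** Write $Z_\theta(\omega)-\rho_\theta=(\omega-\omega_\theta)^2E_\theta(\omega)$. Near $\omega_0$ we have $E_\theta\to E_0$ uniformly, with $E_0(\omega_0)>0$. Thus $(\omega-\omega_\theta)E_\theta(\omega)^{1/2}$ is a conformal coordinate whose inverse is defined on a disc independent of small $\theta$. By Lemma 2.2,
$$g_\theta(z)=f_\theta\big(\sqrt{z-\rho_\theta}\,\big),$$
where $f_\theta$ is holomorphic on that disc, $f_\theta\to f_0$, and $f_0'(0)<0$. Fix an integer $k>3/2+1/s$. Differentiating $k-1$ times, we get
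$$\int(z-\lambda)^{-k}d\nu_\theta(\lambda)\sim C(z-\rho_\theta)^{3/2-k}\qquad\text{as }\theta\to0\text{ and }z\downarrow\rho .$$

**Step 3: integration.** The characters away from $0$ contribute a bounded amount. By (2.1) and (3.1),
$$\int(\rho+x-\lambda)^{-k}d\nu_P(\lambda)\sim C\int_{\mathbb R}(x+c|\theta|^s)^{3/2-k}d\theta=Cx^{3/2+1/s-k}.$$
Lemma 1.2 concludes the proof. ∎

Our base groups are central extensions of a wreath product, in the manner of P. Hall [12]. Let $\mathbb F$ be the free group on $b_1,\dots,b_{257}$, and let $\mathcal V$ be the set of non-empty positive words in these letters. Given integers $N=(N_v)_{v\in\mathcal V}$, define a group law on $\mathbb Z[\mathbb F]\times\mathbb Z$ by
$$(f,j)(f',j')=\Big(f+f',\ j+j'+\sum_{g\in\mathbb F}\sum_{v\in\mathcal V}N_vf(g)f'(gv)\Big).$$
Left translations of $\mathbb F$ act by automorphisms, and we let $B_N$ be the semidirect product with $\mathbb F$. The subgroup $H=\{0\}\times\mathbb Z$ is central, and $\bar B=\mathbb Z\wr\mathbb F$ does not depend on $N$.

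Put $a=(\delta_e,0)$. The commutator of $a$ and $vav^{-1}$ is $(0,N_v)$. So the $516$ elements $a^{\pm1},b_i^{\pm1}$ generate $B_N$ whenever the $N_v$ have greatest common divisor $1$. Let $K$ be the indicator function of these elements, and take $T=\mathrm{id}$ and $\varepsilon=1$.

For each fixed $\omega>r$ we have $Z'(\omega)<0$ once $m$ is large. We fix $m$ so that
$$\omega_0\ge4\cdot516>r .$$
This choice does not depend on $N$.

**Theorem 3.2.** *For every $s\in(0,2)$ there is a family $N$, with greatest common divisor $1$, such that $\psi(\theta)\sim C|\theta|^s$ as $\theta\to0$.*

*Proof.* See Appendix A. ∎

**Corollary 3.3.** *Every $\alpha>2$ is the exponent of a lazy simple random walk on a non-amenable group.*

*Proof.* Take $s=1/(\alpha-3/2)$ and $N$ as in Theorem 3.2. The Green function of $B_N$ is positive at the generator of $H$, so $\psi(\theta)>0$ for $\theta\ne0$. Proposition 3.1 applies. The weight $P$ is the indicator function of a generating set, and $\Gamma$ contains $\mathbb F$. ∎

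## 4. The Critical Point: Exponents between 3/2 and 2

We now use the groups of Section 3 as base groups. For $\gamma=5/2$, the next computation is the mechanism behind the exponent $5/3$ of [7].

**Proposition 4.1.** *Let $H$ be trivial and $m=1$, and suppose that $K$ has exponent $\gamma\in(2,3)$. Then for some $\varepsilon>0$ the weight $P$ on $B*\mathbb Z$ has exponent $\gamma/(\gamma-1)$.*

*Proof.* By Lemma 1.2, $G(r)$ and $G'(r)$ are finite and $G''(r+u)\sim Cu^{\gamma-3}$. At $\omega=r$, the parameter $q$ is related to $\varepsilon$ by
$$\varepsilon=\frac{y(r)\sqrt q}{1-q}, \tag{4.1}$$
so it can be given any value in $(0,1)$. We choose the threshold value $q=1/(1+2\chi)$ of Proposition 2.3. Then $Z'(r)=0$ and $\rho=Z(r)$.

We have $Z''(r+u)\sim Cu^{\gamma-3}$. Two integrations give
$$Z'(r+u)\sim Cu^{\gamma-2},\qquad x:=Z(r+u)-\rho\sim Cu^{\gamma-1}.$$
By Lemma 2.2,
$$-g'(\rho+x)=-\frac{G'(r+u)}{Z'(r+u)}\sim Cx^{\frac{\gamma}{\gamma-1}-2}.$$
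Lemma 1.2 with $k=2$ gives the result. ∎

*Proof of Theorem A.* Corollary 3.3 covers $\alpha>2$. If $3/2<\alpha<2$, then $\gamma=\alpha/(\alpha-1)$ lies in $(2,3)$, and we apply Proposition 4.1 to a weight of exponent $\gamma$ given by that corollary. The exponent $3/2$ occurs on $F_2$ [14]. The product of that walk with a lazy walk on $\mathbb Z$ has exponent $2$. ∎

## 5. Finite Words: a Finitely Presented Example

In this section the exponent can also be read from the conformal probability on $Y$.

> **Standing hypothesis:** $B=\mathbb Z^2\times\mathbb Z^5$, $H=\mathbb Z^2$, $m=1$ and $T=\begin{pmatrix}2&1\\1&1\end{pmatrix}$. The weight is $K=\eta+\zeta$, where $\eta$ and $\zeta$ are the step laws of the simple random walks on $\mathbb Z^2$ and $\mathbb Z^5$.

Then $\Gamma=\mathbb Z^2\rtimes(\mathbb Z^5*\langle t\rangle)$ is the group of Theorem B, and $r=2$. Let $\Lambda=(3+\sqrt5)/2$ be the larger eigenvalue of $T$. We write $|\theta|$ for the distance to $0$ in a torus, and we put $V=1-\hat\eta$, so that $V(\theta)\asymp|\theta|^2$.

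We have $G(2+u)=\int_{\mathbb T^5}(u+1-\hat\zeta(\phi))^{-1}d\phi$. Hence $G(2)$ and $G'(2)$ are finite, and $G''(2+u)=O(u^{-1/2})$. From now on $q$ and $\chi$ are evaluated at $\omega=2$. Using (4.1), we choose $\varepsilon$ in the regime of finite words:
$$q(1+2\chi)<1. \tag{5.1}$$
Define $\lambda_*>1$ and $s>0$ by
$$\lambda_*+\frac1{\lambda_*}=\frac{1+(1+2\chi)q^2}{(1+\chi)q},\qquad \lambda_*=\Lambda^s. \tag{5.2}$$
As $q$ runs through $(0,1/(1+2\chi))$, the right side of the first equation decreases from $\infty$ to $2$. So $s$ takes every positive value. We assume that $s<2$, and we set
$$\alpha=\frac52+\frac2s .$$

**Remark 5.1.** Let $\operatorname{ht}(w)$ be the exponent sum of $t$ in $w$. For $\lambda\ge1$, the function $\lambda^{\operatorname{ht}}$ is integrable for the conformal probability on $Y$ exactly when $\chi\sum_{j\ne0}q^{|j|}\lambda^j<1$, that is, when $\lambda<\lambda_*$. A step in $H$ taken at height $j$ has size about $\Lambda^{|j|}$, so $s$ is the tail index of these steps under the conformal measure. Power tails arise in a similar way in Kesten's theory of random difference equations [13].

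Put $\sigma=S(y(2))$, so that $\rho=2+2\sigma$. Lemma 2.2 and monotone convergence give $g(\rho)=G(2)<\infty$. Thus Lemma 2.1 applies at $z=\rho$, with $\sigma_\pm(0)=\sigma$. Define the non-negative functions
$$d_\pm=\sigma-\sigma_\pm,\qquad u=V+d_++d_-,\qquad D(\theta,\phi)=u(\theta)+1-\hat\zeta(\phi).$$
Also put $a_0=y(2)+\sigma$, so that $\varepsilon^2=\sigma a_0=qa_0^2$, and
$$h(x)=y(2+x)-y(2)-x,\qquad\Psi(x)=\frac{\varepsilon^2}{a_0}-\frac{\varepsilon^2}{a_0+x}.$$
On $[0,\infty)$ we have $0\le h'\le\chi$ and $0\le\Psi'\le q$. Near $0$ we have $h(x)=\chi x+O(x^{3/2})$ and $\Psi(x)=qx+O(x^2)$.

The first identity in (2.2) says that $1/g_\theta(\rho)=y(2+u(\theta))$. The denominators in the second identity are therefore
$$y(2+u)+\sigma_\mp=a_0+V+d_\pm+h(u)\ge a_0 . \tag{5.3}$$
In particular $\sigma_\pm>0$, and
$$d_\pm=\Psi\big(V+d_\pm+h(u)\big)\circ T^{\pm1}. \tag{5.4}$$

**Lemma 5.2.** *We have $u(\theta)\asymp|\theta|^s$. Consequently, the set $\{D\le x\}\subset\mathbb T^7$ has Haar measure $\asymp x^\alpha$ for small $x$.*

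*Proof.* Fix $\theta$, and regard $d(j)=(d_+,d_-)(T^j\theta)$ as a sequence indexed by $\mathbb Z$. On bounded non-negative sequences of pairs, define
$$(\mathcal Lf)_\pm(j)=q\big(f_\pm+\chi(f_++f_-)\big)(j\pm1),$$
$$(\mathcal Ff)_\pm(j)=\Psi\big(f_\pm+h(f_++f_-)\big)(j\pm1).$$
Both maps preserve order. By (5.1), both are contractions in the supremum norm.

This gives a comparison principle for either map $\mathcal M$. If $f\le\mathcal Mf$ and $f'\ge\mathcal Mf'$ on a set $I\subset\mathbb Z$, and $f\le f'$ off $I$, then $f\le f'$ everywhere. Indeed, $\sup(f-f')_+$ is at most $q(1+2\chi)$ times itself.

On sequences $\lambda^j\mathbf a$, the map $\mathcal L$ acts by a positive $2\times2$ matrix with trace $q(1+\chi)(\lambda+\lambda^{-1})$ and determinant $q^2(1+2\chi)$. By (5.2), its Perron eigenvalue equals $1$ at $\lambda=\lambda_*$ and exceeds $1$ at $\lambda=\lambda_*^{3/2}$. Let $\mathbf a$ and $\mathbf a'$ be positive eigenvectors for these two values of $\lambda$. Both maps commute with the reflection that exchanges $j$ with $-j$ and $+$ with $-$.

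**Upper bound.** By (5.4), $d\le\mathcal Ld+f$, where $0\le f_\pm(j)\le C\min(1,\Lambda^{2|j|}|\theta|^2)$. Hence $d\le(1-\mathcal L)^{-1}f$.

For a unit source at a single site $i$, its image under $(1-\mathcal L)^{-1}$ is bounded by a constant. On $I=\{j<i\}$ we compare it with $C\lambda_*^{\min(j-i,0)}\mathbf a$, and we use the reflection for $j>i$. It follows that this image is at most $C\lambda_*^{-|j-i|}$ at $j$. Since $1<\lambda_*<\Lambda^2$,
$$d_\pm(\theta)\le C\sum_{i\in\mathbb Z}\lambda_*^{-|i|}\min(1,\Lambda^{2|i|}|\theta|^2)\le C|\theta|^s .$$

**Lower bound.** Since $u\ge V$, we may assume that $\theta\neq0$ is small. As $T$ is hyperbolic, there is $J\in\mathbb Z$ with $\Lambda^{|J|}\asymp1/|\theta|$ and $|T^{J\pm1}\theta|\ge c$. By reflection we may assume $J>0$. Equation (5.4) shows that both coordinates of $d(J)$ are at least $c$, and that $d\ge\mathcal Fd$.

Let
$$f(j)=c_1\big(\lambda_*^{j-J}\mathbf a+\lambda_*^{3(j-J)/2}\mathbf a'\big)\quad\text{for }j\le J,$$
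and $f(j)=0$ for $j>J$. For $j<J$, each coordinate of $(\mathcal Ff-f)(j)$ is at least
$$\big(c\,c_1-Cc_1^{3/2}\big)\lambda_*^{3(j-J)/2}.$$
For a small $c_1$, independent of $\theta$, this is non-negative and $f(J)\le d(J)$. The comparison principle gives $d_\pm(\theta)\ge c\lambda_*^{-J}\ge c|\theta|^s$.

Finally, $D\asymp|\theta|^s+|\phi|^2$ on $\mathbb T^2\times\mathbb T^5$, which gives the last assertion. ∎

The next lemma bounds the spectrum by distributing a quadratic form over a rooted tree. This device is closely related to the variational formula for norms of free sums [15].

**Lemma 5.3.** *For small $x>0$ we have $\nu_P((\rho-x,\infty))\le Cx^\alpha$.*

*Proof.* We identify bounded even functions on $\mathbb T^7$ with convolution operators of $B$, acting on $\ell^2(\Gamma)$. Then
$$\rho-P=D+\sigma_++\sigma_--\varepsilon(t+t^{-1}).$$
By (5.1), we can fix $M>1$ so large that
$$L:=\frac{M}{M-1}(1+\chi)(1+2M)-M\quad\text{satisfies}\quad qL<M .$$
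Put $\delta=(1+2M)x$, let $\Pi$ be the indicator function of $\{D\le M\delta\}$, and set
$$\tilde D=D-\delta+(1+\delta)\Pi,\qquad\tilde\sigma_\pm=\sigma_\pm+Mx .$$
We claim that the operator
$$\rho-x-P+(1+\delta)\Pi=\tilde D+\tilde\sigma_++\tilde\sigma_--\varepsilon(t+t^{-1}) \tag{5.5}$$
is non-negative.

We have $\tilde D>0$ and $\tilde D^{-1}\le D^{-1}+\frac M{M-1}\delta D^{-2}$. Since $y'\le1+\chi$,
$$b(\theta):=\Big(\int\tilde D(\theta,\phi)^{-1}d\phi\Big)^{-1}\ge y(2+u(\theta))-\frac M{M-1}(1+\chi)\delta .$$
Thus $b+\tilde\sigma_\mp\ge y(2+u)+\sigma_\mp-Lx$. For small $x$ this is positive by (5.3), and (2.2) gives
$$\frac{\varepsilon^2}{(b+\tilde\sigma_\mp)(T^{\pm1}\theta)}\le\sigma_\pm(\theta)+\frac{\varepsilon^2Lx}{a_0(a_0-Lx)}\le\tilde\sigma_\pm(\theta). \tag{5.6}$$

The Fourier transform in $H$ decomposes (5.5) into operators on $\ell^2(\mathbb Z^5*\langle t\rangle)$, indexed by $\theta$. At a point $w$, the symbols are evaluated at $\theta_w=T^{\operatorname{ht}(w)}\theta$. For finitely supported $f$, the quadratic form is a sum of terms of two kinds.

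- Each coset of $\mathbb Z^5$ contributes the form of $\tilde D$ on that coset. By Cauchy–Schwarz, this is at least $b(\theta_w)|f(w)|^2$ for any one point $w$ of the coset.
- Each edge $\{w,wt\}$ contributes
$$\tilde\sigma_+(\theta_w)|f(w)|^2+\tilde\sigma_-(T\theta_w)|f(wt)|^2-2\varepsilon\operatorname{Re}f(w)\overline{f(wt)} .$$

The cosets and the edges form a tree. Choose a root, and add to each edge the term of the adjacent coset that is farther from the root. Each resulting sum is non-negative by (5.6), and so is the term of the root. This proves the claim.

It follows that the range of the spectral projection of $P$ for $(\rho-x,\infty)$ meets $\ker\Pi$ trivially. In the group von Neumann algebra, its trace is therefore at most the trace of $\Pi$. The latter is the Haar measure of $\{D\le M\delta\}$, and Lemma 5.2 applies. ∎

*Proof of Theorem B.* Given $\alpha>7/2$, choose $q$ so that $s=2/(\alpha-5/2)$, and take $\mu=\mu_P$. Put
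$$a_n=(\rho+\kappa)^{-n}(P+\kappa\delta_e)^n(e).$$
By Lemma 5.3, $\nu_P$ is supported in $[-\kappa,\rho]$. So $a_n$ is non-increasing, and the same lemma gives $a_n\le Cn^{-\alpha}$.

Adding $\kappa\delta_e$ to $P$ and $\kappa$ to $z$ does not change the excursion sums, as one sees by summing over the holding steps. Hence the paths of first return to $B$ for $(P+\kappa\delta_e)/(\rho+\kappa)$ define a measure $Q$ on $B$ with
$$\hat Q=\frac{\hat K+\kappa+\sigma_++\sigma_-}{\rho+\kappa}=1-\frac{D}{\rho+\kappa}\ge0 .$$
By Lemma 5.2, $Q^k(e)\ge ck^{-\alpha}$. A closed path with $k$ returns to $B$ has length at least $k$, so
$$\sum_{j\ge n}a_j\ge\sum_{k\ge n}Q^k(e)\ge cn^{1-\alpha}.$$
By the upper bound, for a large fixed $R$ the terms with $j\ge Rn$ contribute at most half of the right side. Monotonicity now gives $a_n\ge cn^{-\alpha}$. Therefore $\rho_\mu=(\rho+\kappa)/2\kappa$ and $\mu^n(e)\asymp\rho_\mu^nn^{-\alpha}$. ∎

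## 6. Conclusions and Further Research

Finite support imposes no arithmetic restriction on local limit exponents: all of $[3/2,\infty)$ occurs. On the group of Theorem B the exponent varies continuously with one weight, and it tends to infinity as that weight approaches the length-type phase transition. We leave three questions.

1. Can the groups in Theorem A be finitely presented? Theorem B covers only $\alpha>7/2$, and it gives two-sided bounds rather than an asymptotic equivalence.
2. In Theorem B, is $n^\alpha\rho_\mu^{-n}\mu^n(e)$ asymptotic to a periodic function of $\log n$? Equation (5.4) suggests so.
3. Can simple random walks realize every exponent in $(3/2,2)$? Proposition 4.1 requires tuning a real weight.

## Appendix A. Proof of Theorem 3.2

We choose the integers $N_v$ at random. The choice is sparse, so that different $v$ rarely interact, and each scale is shared by many $v$, so that a law of large numbers holds.

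### A.1 Auxiliary results

Let $\pi$ be the measure that gives mass $\omega_0^{-n-1}$ to each word of length $n$ in $a^{\pm1},b_i^{\pm1}$ that is trivial in $\mathbb Z\wr\mathbb F$. We regard the length $n$ as a function on this measure space. The words of length $n$ have total mass at most $4^{-n}$.

Suppose that the $a$-letters of such a word have signs $\epsilon_1,\epsilon_2,\dots$ and occur at the positions $g_1,g_2,\dots\in\mathbb F$. The value of the word in $B_N$ is the central element $\sum_vN_vx_v$, where
$$x_v=\sum_{i<j,\ g_j=g_iv}\epsilon_i\epsilon_j,\qquad\sum_v|x_v|\le n^2 .$$
Neither $\pi$ nor the $x_v$ depend on $N$, and
$$\psi(\theta)=\int\Big(1-\cos\big(\theta\textstyle\sum_vN_vx_v\big)\Big)d\pi .$$

Define $0<\beta_1<\beta_4$ by $e^{-\beta_1}=257\,\omega_0^{-4}$ and $e^{-\beta_4}=256\,\omega_0^{-4}$. Put
$$S_\ell=\sum_{|v|=\ell}\int|x_v|^s\,d\pi .$$

**Lemma A.1.** *For $\ell\ge1$ and each fixed $p\ge0$:*

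1. *$S_\ell\ge ce^{-\beta_1\ell}$;*
2. *$\pi(x_v\ne0)\le16e^{-\beta_4\ell}$ whenever $|v|=\ell$;*
3. *$\sum_{|v|=\ell}\int n^p|x_v|^s\,d\pi\le C\ell^pS_\ell$.*

*Proof.* (1) There are $257^\ell$ words $v\in\mathcal V$ of length $\ell$. For each of them, the word $avav^{-1}a^{-1}va^{-1}v^{-1}$ has length $4\ell+4$ and $x_v=1$.

(2) If $x_v\ne0$, then for some $g$ the pairs with $(g_i,g_j)=(g,gv)$ have a non-zero sum. The signs at each position add up to zero. So this sum would vanish if, among the $a$-letters at $g$ and $gv$, those at one of the two positions were consecutive. Hence there are four $a$-letters that alternate between $g$ and $gv$. A cyclic rotation of the word then splits into four words whose images in $\mathbb F$ are $v,v^{-1},v,v^{-1}$.

Put $\xi=2/\omega_0$, and let $W(g)$ be the sum of $\xi^{\text{length}}$ over all words with image $g$ in $\mathbb F$. Since there are at most $n\le2^n$ rotations, $\pi(x_v\ne0)\le W(v)^4$. As $516\,\xi\le1/2$, the function $f(g)=2(2\xi)^{|g|}$ satisfies
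$$f(g)\ge\delta_e(g)+\xi\sum_{l}f(gl),$$
where $l$ runs over the images in $\mathbb F$ of the $516$ letters. Iterating gives $W\le f$, which proves (2).

(3) The words with $n\le R\ell$ contribute at most $(R\ell)^pS_\ell$. The others contribute at most $\sum_{n>R\ell}n^{p+4}4^{-n}$. For $R$ large, this is at most $CS_\ell$ by (1). ∎

### A.2 The random choice

Fix $\beta_1<\beta_2<\beta_3<\beta_4$. Choose the $N_v$ independently, as follows. For $|v|=\ell\ge\ell_0$, let
$$\mathbb P(N_v=j)=\frac{s\,j^{-s-1}}{\ell S_\ell}\qquad\text{for the positive integers $j$ with }e^{\beta_2\ell}\le j^s\le e^{\beta_3\ell},$$
and let $N_v=0$ with the remaining probability. For $|v|<\ell_0$, let $N_v=0$. Direct summation and Lemma A.1(1) give
$$p_\ell:=\mathbb P(N_v\ne0)\le Ce^{-(\beta_2-\beta_1)\ell},\qquad\mathbb EN_v^s\le\frac C{S_\ell},\qquad\mathbb EN_v^{2s}\le\frac{Ce^{\beta_3\ell}}{S_\ell}. \tag{A.1}$$
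In particular the laws are well defined if $\ell_0$ is large. Put
$$U(u)=\sum_v\pi(N_v|x_v|>u).$$

**Claim 1: $u^s\,\mathbb EU(u)\to\log(\beta_3/\beta_2)$ as $u\to\infty$.**

For $|v|=\ell$, let $w_\ell(u)=\ell S_\ell u^s\,\mathbb P(N_v>u)$. Then $w_\ell(u)\le3\min(1,u^se^{-\beta_2\ell})$, and $w_\ell(u)=0$ when $u^s\ge e^{\beta_3\ell}$. Moreover $w_\ell(u)\to1$ when $u^se^{-\beta_2\ell}\to\infty$ and $u^se^{-\beta_3\ell}\to0$. We have
$$u^s\,\mathbb EU(u)=\sum_{\ell\ge\ell_0}\frac1\ell\sum_{j\ge1}Q_\ell(j)\,w_\ell(u/j),\qquad Q_\ell(j)=\frac{j^s}{S_\ell}\sum_{|v|=\ell}\pi(|x_v|=j).$$
By Lemma A.1(3), $Q_\ell$ is a probability with mean at most $C\ell^2$. Write $L=s\log u$, fix a small $\delta>0$, and split the sum over $\ell$.

- If $\ell\le(1-\delta)L/\beta_3$, only $j>u^\delta$ contribute. By Markov's inequality, the total is $O(L^2u^{-\delta})$.
- The indices $\ell\ge(1+\delta)L/\beta_2$ contribute $O(e^{-\delta L})$.
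- If $(1+\delta)L/\beta_3\le\ell\le(1-\delta)L/\beta_2$, then $w_\ell(u/j)\to1$ uniformly for $j\le u^{\delta/2}$. The other $j$ have $Q_\ell$-mass tending to zero uniformly. So the inner sum tends to $1$ uniformly.
- The remaining indices contribute $O(\delta)+o(1)$.

Letting $u\to\infty$ and then $\delta\to0$ proves the claim.

**Claim 2: almost surely, $U(u)\sim\log(\beta_3/\beta_2)\,u^{-s}$.**

The terms of $U(u)$ are independent, and the term of $v$ is at most $16e^{-\beta_4|v|}$. For fixed $\lambda>1$, Lemma A.1 and (A.1) give
$$\sum_{i\ge0}\lambda^{2si}\operatorname{Var}U(\lambda^i)\le C\sum_ve^{-\beta_4|v|}\,\mathbb EN_v^{2s}\int|x_v|^{2s}d\pi\le C\sum_\ell\ell^4e^{-(\beta_4-\beta_3)\ell}<\infty .$$
With Claim 1, this proves the assertion along the sequence $\lambda^i$, almost surely for all rational $\lambda>1$. Since $U$ is monotone, the claim follows.

A finite measure on $[0,\infty)$ with tail $\sim Cu^{-s}$, where $0<s<2$, satisfies $\int(1-\cos\theta u)\sim C|\theta|^s$ as $\theta\to0$ [2, §8.1]. Since $U(0)\le\int n^2d\pi<\infty$, almost surely
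$$\psi_1(\theta):=\sum_v\int\big(1-\cos(\theta N_vx_v)\big)d\pi\sim C|\theta|^s .$$

**Claim 3: almost surely, $\psi(\theta)-\psi_1(\theta)=o(|\theta|^s)$.**

For real numbers $y_j$, telescoping gives
$$\Big|e^{i\sum y_j}-1-\sum_j(e^{iy_j}-1)\Big|\le\sum_{j<j'}|e^{iy_j}-1|\,|e^{iy_{j'}}-1| .$$
For $\theta>0$, put $h_v=\min(\theta N_v|x_v|,2)$. Then
$$|\psi(\theta)-\psi_1(\theta)|\le R(\theta):=\int\sum_{v\ne v'}h_vh_{v'}\,d\pi .$$
At most $n^2$ of the $x_v$ are non-zero. By independence and two applications of Cauchy–Schwarz,
$$\mathbb ER(\theta)\le\int\Big(\sum_v\mathbb Eh_v\Big)^2d\pi\le\int n^2\sum_vp_{|v|}\,\mathbb Eh_v^2\,d\pi .$$
Since $0<s<2$, we have $\int_0^\infty h_v^2\,\theta^{-s-1}d\theta=CN_v^s|x_v|^s$. By (A.1) and Lemma A.1(3),
$$\mathbb E\int_0^\infty R(\theta)\,\theta^{-s-1}d\theta\le C\sum_\ell\ell^2p_\ell<\infty .$$
So the integral is almost surely finite. As $R$ is non-decreasing, this forces $R(\theta)=o(\theta^s)$, and the claim is proved.

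Fix an outcome for which Claims 2 and 3 hold. Then $\psi(\theta)\sim C|\theta|^s$, and in particular the $N_v$ are not all zero. Dividing them by their greatest common divisor changes only the constant $C$. ∎
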